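\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\id}{{\sf id}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}
\def\de{\partial}
\def\v{\varphi}
\def\e{\varepsilon}
\renewcommand{\Re}{{\sf Re}\,}
\renewcommand{\Im}{{\sf Im}\,}

\numberwithin{equation}{section}

\begin{document}
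\title[Complex geodesics and visibility]{Complex geodesics and visibility in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bounded convex domain in $\C^q$ is visible for the Kobayashi distance if and only if it is complex visible, as conjectured by Bracci and \"Okten. No boundary regularity is assumed, and the equivalence is quantitative. The proof turns a real geodesic running close to the boundary into a complex geodesic of comparable diameter which lies entirely close to the boundary. We also show that visibility is equivalent to the equicontinuity of the normalized complex geodesics, which removes a hypothesis from a theorem of Nikolov. Equicontinuity of the geodesics issuing from a given point is not enough: we construct a balanced counterexample to a second conjecture of Bracci and \"Okten.
\end{abstract}
\maketitle
\tableofcontents

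\section*{Introduction}

One way of relating the Kobayashi distance of a bounded domain to its Euclidean boundary is to ask where the geodesics joining two boundary points go. In the unit disc $\D\subset\C$ the answer is classical. The hyperbolic line with endpoints $p\neq p'$ is a circular arc which bends inside, and it meets a compact set depending only on $|p-p'|$. Bharali--Zimmer \cite{BZ} introduced a version of this property in several variables, and Bracci--Nikolov--Thomas \cite{BNT} studied it in convex domains.

Let $\Omega\subset\C^q$ be a bounded convex domain, and let $k_\Omega$ be its Kobayashi distance. A {\sl geodesic segment} is an isometric embedding of a compact interval in $(\Omega,k_\Omega)$. The domain is {\sl visible} if for all distinct $p,p'\in\de\Omega$ there is a compact set $K\subset\Omega$ with the following property: whenever $z_n\to p$ and $w_n\to p'$, any geodesic segments joining $z_n$ to $w_n$ meet $K$ for large $n$. Visibility implies the Denjoy--Wolff theorem for the holomorphic self-maps of $\Omega$ \cite{BM}, and it holds if $k_\Omega$ is Gromov hyperbolic \cite{BGZ}. We refer to \cite{BO} for a survey.

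Convex domains carry a second kind of geodesics. A {\sl complex geodesic} is a holomorphic isometric embedding $\v\colon(\D,k_\D)\to(\Omega,k_\Omega)$, and by Lempert's theory \cite{L1,L2} any two points lie on one. Following Bracci--\"Okten \cite[Definition 3.8]{BO}, we say that $\Omega$ is {\sl complex visible} if the condition above holds with complex geodesics through $z_n$ and $w_n$ in place of geodesic segments. A complex geodesic contains a geodesic segment between any two of its points, so visible domains are complex visible.

\begin{conjecture}[Bracci--\"Okten {\cite[Conjecture 3.9]{BO}}]\label{conjA}
A bounded convex domain is visible if and only if it is complex visible.
\end{conjecture}

The difficulty is that a complex geodesic may reach the middle of the domain even though the segment between two of its points stays close to the boundary. The closest known result is the following, which we quote from \cite[Theorem 3.6]{BO}. Let $\delta(z)$ be the Euclidean distance from $z$ to $\de\Omega$, and let $\F_0$ be the family of the complex geodesics $\v$ such that $\delta\circ\v$ attains its maximum at the origin. Equicontinuity always refers to the Euclidean distances.

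\begin{theorem}[Nikolov]\label{nikolov}
A bounded convex domain $\Omega$ is visible if and only if $\de\Omega$ contains no nontrivial analytic disc and $\F_0$ is uniformly equicontinuous.
\end{theorem}

After this statement, Bracci and \"Okten ask whether the condition on analytic discs can be dropped. They also propose to test visibility from a single point $z_0\in\Omega$. Let $\mathcal G_{z_0}$ be the family of the geodesic segments and rays which start at $z_0$, parametrized by arc length.

\begin{conjecture}[Bracci--\"Okten {\cite[Conjecture 3.11]{BO}}]\label{conjB}
A bounded convex domain is visible if and only if $\mathcal G_{z_0}$ is uniformly equicontinuous.
\end{conjecture}

Curves of unit Kobayashi speed in a bounded domain are always uniformly Lipschitz on $[0,+\infty)$. We therefore read Conjecture \ref{conjB} with the stronger requirement of equicontinuity on $[0,+\infty]$, that is, in the parameter $\tanh s$.

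In this paper we settle these three problems. Conjecture \ref{conjA} is true, the condition on analytic discs can be dropped, and Conjecture \ref{conjB} is false. Convex domains in the plane satisfy all the conditions above by Carath\'eodory's theorem, so we assume throughout that $q\geq2$.

The first part is devoted to Theorem \ref{main}, a quantitative form of Conjecture \ref{conjA}. Fix $o\in\Omega$. Let $\omega_\R(R)$ (resp. $\omega_\C(R)$) be the supremum of the Euclidean diameters of the geodesic segments (resp. complex geodesics) which stay at Kobayashi distance at least $R$ from $o$. We prove that
$$\omega_\C(R)\leq\omega_\R(R),\qquad \omega_\R(4R+4)\leq 64\left(\frac{\diam\Omega}{\delta(o)}\right)^2\omega_\C(R).$$
We make no attempt to control the complex geodesic through the endpoints of a given segment. We use the segment only to find a Kobayashi ball which is far from $o$ and has comparable Euclidean diameter. We then touch this ball, at a point far from its center, with a complex hyperplane passing close to $o$. The complex geodesic through the center and the point of contact is orthogonal to the hyperplane in a metric sense (Proposition \ref{orth}), and this keeps the whole of it away from $o$.

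In the second part we deal with equicontinuity. Theorem \ref{equi} states that visibility, complex visibility and the uniform equicontinuity of $\F_0$ are equivalent. The new step is to show that an analytic disc in the boundary forces some complex geodesics to move by a definite amount arbitrarily far from their base point. We then consider balanced domains without analytic discs in the boundary. There all the geodesics issuing from the origin are uniformly Lipschitz in the parameter $\tanh s$, but Theorem \ref{example} shows that such a domain need not be visible.

\part{Complex visibility}

\section{Preliminaries}

Throughout the paper $\Omega\subset\C^q$ is a bounded convex domain. We normalize the Poincar\'e distance by $k_\D(0,t)=\artanh t$, and we denote by $B(x,R)$ the open Kobayashi ball with center $x$ and radius $R$. We fix a point $o\in\Omega$ and set
$$r\coloneqq\delta(o),\qquad \Delta\coloneqq\diam\Omega.$$
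Diameters and the norm $\|\cdot\|$ are Euclidean. We will use the following standard facts \cite{L1,L2}; see also \cite[Chapters 2.3 and 2.6]{A}.

\begin{theorem}\label{lempert}
Any two distinct points of $\Omega$ lie on a complex geodesic. Every complex geodesic $\v$ has a {\sl left inverse}, that is, a holomorphic function $\pi\colon\Omega\to\D$ with $\pi\circ\v=\id$. The closure of $B(x,R)$ is the compact convex set $\{z\in\Omega: k_\Omega(x,z)\leq R\}$.
\end{theorem}

\begin{remark}\label{harnack}
The function $\delta$ is concave on $\ov\Omega$. Moreover
$$k_\Omega(x,y)\geq\frac12\log\frac{\delta(y)}{\delta(x)},\quad\forall\ x,y\in\Omega.$$
Indeed, a supporting hyperplane at a boundary point nearest to $x$ gives a complex affine function $\ell$ with $\Re\ell\geq\delta$ on $\Omega$ and $\Re\ell(x)=\delta(x)$, and Harnack's inequality applies to $\Re\ell$ along a complex geodesic.
\end{remark}

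\begin{definition}
For $R\geq0$ we let $\omega_\R(R)$ be the supremum of the diameters of the geodesic segments disjoint from $B(o,R)$. We let $\omega_\C(R)$ be the supremum of the diameters of the complex geodesics disjoint from $B(o,R)$. The supremum of the empty set is $0$.
\end{definition}

\begin{lemma}\label{moduli}
The domain $\Omega$ is visible if and only if $\omega_\R(R)\to0$ as $R\to\infty$, and it is complex visible if and only if $\omega_\C(R)\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Assume that $\omega_\R(R)\to0$. Given $p\neq p'$, choose $R>0$ with $\omega_\R(R)<\|p-p'\|$ and take $K=\ov{B(o,R)}$.

Otherwise, since $\omega_\R$ is non-increasing, there are $c>0$ and geodesic segments disjoint from $B(o,n)$ with diameter larger than $c$. Passing to subsegments, we may assume that their endpoints are at distance larger than $c$. Along a subsequence the endpoints converge to two distinct points of $\de\Omega$, so $\Omega$ is not visible. The same argument applies to complex geodesics.
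\end{proof}

\section{Nearest points on affine subspaces}

In a smooth strongly convex domain, every complex geodesic has a left inverse whose fibers are slices by complex hyperplanes \cite{L2}. The next result is a substitute for this fact in which the slice is prescribed and the boundary is arbitrary. Its proof is a variation of extremal discs of the kind introduced in \cite{L1}.

\begin{proposition}\label{orth}
Let $H\subset\C^q$ be a complex affine subspace, let $x\in\Omega\smallsetminus H$, and let $w\in H\cap\Omega$ minimize $k_\Omega(x,\cdot)$ on $H\cap\Omega$. Let $\v$ be a complex geodesic with $\v(0)=x$ and $\v(t)=w$, where $0<t<1$. Then
\begin{equation}\label{pyth}
k_\Omega(\v(\sigma),y)\geq k_\D(\sigma,t),\quad\forall\ \sigma\in\D,\ y\in H\cap\Omega.
\end{equation}
\end{proposition}
\begin{proof}
Assume by contradiction that $k_\Omega(\v(\sigma),y)<k_\D(\sigma,t)$. Clearly $\sigma\neq t$, and $\sigma\neq0$ by the minimality of $w$. There exists a holomorphic mapping $\chi\colon\D\to\Omega$ with relatively compact image such that
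$$\chi(\sigma)=\v(\sigma),\qquad\chi(t)=y.$$
To see this, let $m$ be the automorphism of $\D$ with $m(\sigma)=0$ and $m(t)>0$, and let $\psi$ be a complex geodesic with $\psi(0)=\v(\sigma)$ and $\psi(\tau)=y$, where $\tau\geq0$. Then $\tau<m(t)$, and we can take $\chi(\zeta)\coloneqq\psi(\tau m(\zeta)/m(t))$. Set $\delta_0\coloneqq\inf_\D\delta\circ\chi>0$.

Consider the rational function
$$g(\zeta)\coloneqq\frac{\zeta}{(\zeta-\sigma)(1-\ov\sigma\zeta)}.$$
It vanishes at $0$, its only pole in $\ov\D$ is a simple pole at $\sigma$, and on the unit circle it equals $|\zeta-\sigma|^{-2}$. Set $\e\coloneqq(1-|\sigma|)^2$, so that $\e/4\leq\e g\leq1$ on the unit circle. Since $\chi-\v$ vanishes at $\sigma$, the mapping
$$\tilde\v\coloneqq\v+\e g\,(\chi-\v)$$
is holomorphic and bounded on $\D$. It satisfies
$$\tilde\v(0)=x,\qquad\tilde\v(t)=w+\e g(t)(y-w)\in H.$$

Almost everywhere on the unit circle, the boundary value of $\tilde\v$ is the convex combination $(1-\e g)\v+\e g\chi$ of the boundary values of $\v$ and $\chi$. By the concavity of $\delta$, it belongs to the compact convex set
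$$K\coloneqq\{z\in\Omega:\delta(z)\geq\e\delta_0/4\}.$$
The Poisson formula then gives $\tilde\v(\D)\subset K$. Hence, if $s<t$ is close enough to $t$, the mapping
$$\zeta\mapsto\tilde\v(\zeta)+\frac{\zeta}{s}\bigl(\tilde\v(t)-\tilde\v(s)\bigr)$$
takes its values in $\Omega$. It sends $0$ to $x$ and $s$ to $\tilde\v(t)$. Therefore
$$k_\Omega(x,\tilde\v(t))\leq k_\D(0,s)<k_\D(0,t)=k_\Omega(x,w),$$
which contradicts the minimality of $w$.
\end{proof}

\begin{corollary}\label{half}
Under the assumptions of Proposition \ref{orth},
$$k_\Omega(\v(\sigma),y)\geq\frac12k_\Omega(w,y),\quad\forall\ \sigma\in\D,\ y\in H\cap\Omega.$$
\end{corollary}
\begin{proof}
By the triangle inequality and (\ref{pyth}),
$$k_\Omega(w,y)\leq k_\D(t,\sigma)+k_\Omega(\v(\sigma),y)\leq2k_\Omega(\v(\sigma),y).\qedhere$$
\end{proof}

\section{From real to complex geodesics}

We first pass from geodesic segments to balls. The argument with three points is the one behind the characterization of visibility by Gromov products in \cite[Section 2]{BNT}.

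\begin{lemma}\label{ball}
Let $A>0$, and let $\gamma$ be a geodesic segment of diameter $d>0$ which is disjoint from $B(o,A)$. Then there exist a Kobayashi ball $B$ with center $x$ and a point $y\in\ov B$ such that
$$\ov B\cap B(o,A/2)=\varnothing,\qquad\|y-x\|\geq d/4.$$
\end{lemma}
\begin{proof}
Choose points $x_0,x_2$ of $\gamma$ with $\|x_0-x_2\|=d$, and a point $x_1$ between them with $\|x_0-x_1\|=d/2$. Then $\|x_1-x_2\|\geq d/2$. Set $a_j\coloneqq k_\Omega(o,x_j)\geq A$. We have
$$k_\Omega(x_0,x_1)+k_\Omega(x_1,x_2)=k_\Omega(x_0,x_2)\leq a_0+a_2\leq(a_0+a_1-A)+(a_1+a_2-A).$$
Thus for $j=0$ or for $j=1$,
$$k_\Omega(x_j,x_{j+1})\leq(a_j-A/2)+(a_{j+1}-A/2).$$
It follows that the closures of the balls $B(x_j,a_j-A/2)$ and $B(x_{j+1},a_{j+1}-A/2)$ share a point $y$ of $\gamma$. Both closures are disjoint from $B(o,A/2)$ by the triangle inequality. Since $\|x_j-x_{j+1}\|\geq d/2$, one of the two centers is at Euclidean distance at least $d/4$ from $y$.
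\end{proof}

\begin{lemma}\label{touch}
Let $B$ be a Kobayashi ball with center $x$ such that $\ov B\cap B(o,1)=\varnothing$, and let $y\in\ov B\smallsetminus\{x\}$. Then there exist a complex hyperplane $H$ disjoint from $B$ and two points $o'\in H$ and $w\in H\cap\ov B$ such that
$$\|o'-o\|=\frac r4,\qquad\|w-x\|\geq\frac{r^2}{16\Delta^2}\,\|y-x\|.$$
\end{lemma}
\begin{proof}
Since $\artanh\frac12<1$, the Euclidean ball with center $o$ and radius $r/2$ is contained in $B(o,1)$. Hence it is disjoint from the convex set $\ov B$, and there is a complex linear functional $\ell$ of norm $1$ such that $\Re\ell(z-o)\geq r/2$ for all $z\in\ov B$.

Let $L$ be the complex line through $x$ and $y$. Since $q\geq2$, we can move away from $L$ in an orthogonal direction and find $o'$ with $\|o'-o\|=r/4$ and $\dist(o',L)\geq r/4$. Notice that
\begin{equation}\label{denominator}
r/4\leq|\ell(z-o')|\leq\Delta,\quad\forall\ z\in\ov B.
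\end{equation}

For nonzero $a,b\in\C^q$ we have $\|b\|\dist(a,\C b)=\|a\|\dist(b,\C a)$, since the square of each side is the Gram determinant of $a$ and $b$. Taking $a=y-x$ and $b=x-o'$, we find a complex linear functional $e$ of norm $1$ such that
$$e(x-o')=0,\qquad|e(y-x)|\geq\frac{r}{4\Delta}\,\|y-x\|.$$
The function
$$f(z)\coloneqq\frac{e(z-o')}{\ell(z-o')}=\frac{e(z-x)}{\ell(z-o')}$$
is holomorphic near $\ov B$. Let $w$ be a point where $|f|$ attains its maximum on $\ov B$. By (\ref{denominator}),
$$\|w-x\|\geq|e(w-x)|\geq\frac r4|f(w)|\geq\frac r4|f(y)|\geq\frac{r^2}{16\Delta^2}\,\|y-x\|.$$

Now set
$$H\coloneqq\{z\in\C^q: e(z-o')=f(w)\,\ell(z-o')\}.$$
This set contains $o'$ and $w$ but not $x$, so it is a hyperplane. Since $f(x)=0\neq f(w)$, the maximum principle gives $|f|<|f(w)|$ on $B$. Hence $H\cap B=\varnothing$.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega\subset\C^q$, $q\geq2$, be a bounded convex domain. Then for all $R\geq0$,
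\begin{equation}\label{estimate}
\omega_\C(R)\leq\omega_\R(R),\qquad\omega_\R(4R+4)\leq64\,\frac{\Delta^2}{r^2}\,\omega_\C(R).
\end{equation}
In particular, $\Omega$ is visible if and only if it is complex visible.
\end{theorem}
\begin{proof}
Any two points of a complex geodesic are joined by a geodesic segment contained in it. This gives the first inequality.

Set $A\coloneqq4R+4$, and let $\gamma$ be a geodesic segment of diameter $d>0$ which is disjoint from $B(o,A)$. Let $B$, $x$, $y$ be given by Lemma \ref{ball}. Since $A/2\geq1$, Lemma \ref{touch} applies and gives $H$, $o'$, $w$ with
$$\|w-x\|\geq\frac{r^2}{64\Delta^2}\,d.$$
Since $H\cap B=\varnothing$ and $w\in H\cap\ov B$, the point $w$ minimizes $k_\Omega(x,\cdot)$ on $H\cap\Omega$. Let $\v$ be a complex geodesic with $\v(0)=x$ and $\v(t)=w$ for some $0<t<1$.

We have $k_\Omega(o,w)\geq A/2$ and $k_\Omega(o,o')\leq\artanh\frac14<\frac12$. Corollary \ref{half}, applied to the point $o'\in H\cap\Omega$, shows that for all $\sigma\in\D$,
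$$k_\Omega(\v(\sigma),o)\geq\frac12k_\Omega(w,o')-\frac12\geq\frac12\left(\frac A2-\frac12\right)-\frac12>R.$$
Thus $\v(\D)$ is disjoint from $B(o,R)$, and $\omega_\C(R)\geq\|w-x\|$. The second inequality follows by taking the supremum over $\gamma$. The last assertion follows from (\ref{estimate}) and Lemma \ref{moduli}.
\end{proof}

\part{Equicontinuity}

\section{Preliminaries}

\begin{definition}
Let $p\in\de\Omega$. We denote by $V_p$ the set of the vectors $v\in\C^q$ such that $p+\zeta v\in\ov\Omega$ for all small $\zeta\in\C$. By convexity, $V_p$ is a complex subspace. The {\sl complex face} $F_p$ is the interior of $\ov\Omega\cap(p+V_p)$ relative to $p+V_p$. It is a bounded convex domain in $p+V_p$ which contains $p$.
\end{definition}

The next lemma is a well-known form of the strong maximum principle of Thorp--Whitley \cite{TW}. We include the short proof.

\begin{lemma}\label{face}
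Let $\psi\colon\D\to\ov\Omega$ be a holomorphic mapping with $\psi(0)=p\in\de\Omega$. Then $\psi(\D)\subset F_p$. In particular, if $\de\Omega$ contains a nontrivial analytic disc, then $V_p\neq\{0\}$ for some $p\in\de\Omega$.
\end{lemma}
\begin{proof}
Write $\psi(\zeta)=p+\sum_{j\geq1}c_j\zeta^j$. For $|\lambda|\leq1$, the point
$$p+\frac{\lambda c_j}{2^{j+1}}=\frac1{2\pi}\int_0^{2\pi}\psi\left(\frac{e^{i\theta}}2\right)\bigl(1+\Re(\lambda e^{-ij\theta})\bigr)\,d\theta$$
is an average of points of $\ov\Omega$. Hence $c_j\in V_p$ for all $j\geq1$, and $\psi(\D)\subset\ov{F_p}$. If $\psi(\D)$ met the relative boundary of $F_p$, then by the maximum principle it would lie in a real supporting hyperplane of $F_p$. This is impossible, since $\psi(0)\in F_p$.
\end{proof}

\begin{remark}
A complex geodesic $\v$ is a proper mapping, so $\delta\circ\v$ attains its maximum. Thus every complex geodesic has a reparametrization which belongs to $\F_0$.
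\end{remark}

\section{Normalized complex geodesics}

\begin{proposition}\label{discs}
If $\de\Omega$ contains a nontrivial analytic disc, then $\F_0$ is not uniformly equicontinuous.
\end{proposition}
\begin{proof}
By Lemma \ref{face} there is $p\in\de\Omega$ such that $F_p$ has positive dimension. Fix a complex geodesic $\psi\colon\D\to F_p$ of the domain $F_p$ with $\psi(0)=p$, and a left inverse $\pi\colon F_p\to\D$. Set
$$c\coloneqq\frac1{2\|d\pi_p\|},\qquad\alpha\coloneqq\frac{\arctan(r/\Delta)}{\arg i}\in(0,1).$$
For $0<t<1$ define
$$g_t(\zeta)\coloneqq\left(\frac{1+t\zeta}{1-t\zeta}\right)^\alpha,\qquad\Lambda_t\coloneqq g_t(t).$$
The function $g_t$ is holomorphic and bounded on $\D$, it satisfies $|\Im g_t|<\frac r\Delta\Re g_t$, and $\Lambda_t\to+\infty$ as $t\to1$.

We claim that for every $0<t<1$ there exists a complex geodesic $\v_t$ of $\Omega$ such that
\begin{equation}\label{claim}
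\|\v_t'(0)\|\geq c,\qquad\max_\D\delta\circ\v_t\geq\frac{r\Lambda_t}{\Delta}\,\delta(\v_t(0)).
\end{equation}
Fix $t$, and for small $\e>0$ consider the holomorphic mapping
$$\chi_\e\coloneqq\psi+\e g_t\,(o-\psi)=(1-\e\Re g_t)\,\psi+\e\Re g_t\left(o+i\,\frac{\Im g_t}{\Re g_t}\,(o-\psi)\right).$$
The point in the last parentheses is at distance less than $r$ from $o$, so it belongs to $\Omega$. By convexity, $\chi_\e(\D)\subset\Omega$. Set
$$x_\e\coloneqq\chi_\e(0)=p+\e(o-p),\qquad y_\e\coloneqq\chi_\e(t)=\psi(t)+\e\Lambda_t(o-\psi(t)).$$
Then $\delta(x_\e)\leq\e\Delta$, and $\delta(y_\e)\geq\e\Lambda_tr$ by the concavity of $\delta$. Moreover $k_\Omega(x_\e,y_\e)\leq k_\D(0,t)$. Hence there is a complex geodesic $\psi_\e$ of $\Omega$ with $\psi_\e(0)=x_\e$ and $\psi_\e(t_\e)=y_\e$, where $0<t_\e\leq t$. Each $\psi_\e$ satisfies the second inequality in (\ref{claim}).

Along a sequence $\e\to0$, we have $t_\e\to t'\leq t$, and $\psi_\e$ converges uniformly on compact subsets to a holomorphic mapping $\psi_0\colon\D\to\ov\Omega$ with $\psi_0(0)=p$ and $\psi_0(t')=\psi(t)$. By Lemma \ref{face} the image of $\psi_0$ lies in $F_p$. The self-map $\pi\circ\psi_0$ of $\D$ fixes $0$ and sends $t'$ to $t\geq t'$, so it is the identity by the Schwarz lemma. Thus $\|\psi_0'(0)\|\geq2c$, and (\ref{claim}) holds with $\v_t\coloneqq\psi_\e$ for a suitable small $\e$.

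Let $a_t\in\D$ be a maximum point of $\delta\circ\v_t$. By (\ref{claim}) and Remark \ref{harnack},
$$k_\D(0,a_t)\geq\frac12\log\frac{r\Lambda_t}{\Delta},$$
and thus $|a_t|\to1$ as $t\to1$. The complex geodesic
$$\tilde\v_t(\zeta)\coloneqq\v_t\left(\frac{a_t-\zeta}{1-\ov{a_t}\zeta}\right)$$
belongs to $\F_0$ and satisfies $(1-|a_t|^2)\|\tilde\v_t'(a_t)\|=\|\v_t'(0)\|\geq c$. If $\F_0$ were uniformly equicontinuous, the Cauchy estimate on the disc with center $a_t$ and radius $1-|a_t|$ would give $(1-|a_t|)\|\tilde\v_t'(a_t)\|\to0$, a contradiction.
\end{proof}

\begin{theorem}\label{equi}
Let $\Omega\subset\C^q$, $q\geq2$, be a bounded convex domain. The following are equivalent:
\begin{enumerate}
\item $\Omega$ is visible,
\item $\Omega$ is complex visible,
\item $\F_0$ is uniformly equicontinuous.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(2)\Rightarrow(1)$ is Theorem \ref{main}.

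The implication $(1)\Rightarrow(3)$ is part of Theorem \ref{nikolov}, and we recall its proof. Assume by contradiction that there exist $c>0$, $\v_n\in\F_0$ and $\zeta_n,\eta_n\in\D$ such that
$$|\zeta_n-\eta_n|\to0,\qquad\|\v_n(\zeta_n)-\v_n(\eta_n)\|\geq c.$$
By the Cauchy estimates $|\zeta_n|\to1$, so the hyperbolic segments joining $\zeta_n$ to $\eta_n$ leave every compact subset of $\D$. Choose $R$ with $\omega_\R(R)<c$. Then the $n$-th segment contains a point $s_n$ with $\v_n(s_n)\in B(o,R)$. Since $\delta(\v_n(0))\geq\delta(\v_n(s_n))$, the points $\v_n(0)$ also stay in a compact subset of $\Omega$. Hence $k_\D(0,s_n)=k_\Omega(\v_n(0),\v_n(s_n))$ is bounded, a contradiction.

We now prove $(3)\Rightarrow(2)$. If $\Omega$ is not complex visible, then by Lemma \ref{moduli} there exist $c>0$ and complex geodesics $\v_n\in\F_0$ of diameter larger than $c$ which are disjoint from $B(o,n)$. By (3) and the Arzel\`a--Ascoli theorem, a subsequence converges uniformly on $\D$. The limit is a holomorphic mapping with values in $\de\Omega$ whose image has diameter at least $c$. By Proposition \ref{discs}, this contradicts (3).
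\end{proof}

\section{Balanced domains}

In this section $\Omega=\{\mu<1\}$ is the unit ball of a complex norm $\mu$ on $\C^q$. Recall that $k_\Omega(0,z)=\artanh\mu(z)$ for all $z\in\Omega$ (see e.g. \cite{A}). If $\de\Omega$ contains no nontrivial analytic disc, then the complex geodesics through the origin are linear discs \cite{V}. The next result controls all the real geodesics issuing from the origin, including those which do not lie in such a disc.

\begin{proposition}\label{lipschitz}
Assume that $\de\Omega$ contains no nontrivial analytic disc. Then every $\gamma\in\mathcal G_0$ satisfies
\begin{equation}\label{lip}
\mu(\gamma(t)-\gamma(s))\leq3\,|\tanh t-\tanh s|
\end{equation}
for all $s,t$ in its interval of definition.
\end{proposition}
\begin{proof}
We may assume that $0<s<t$. Set $a\coloneqq\tanh s$ and $b\coloneqq\tanh t$, so that $\mu(\gamma(t))=b$. By the Hahn--Banach theorem there is a complex linear functional $\ell$ with $|\ell|\leq\mu$ and $\ell(\gamma(t))=b$. Since $\ell(\Omega)\subset\D$,
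$$t=k_\D(0,b)\leq k_\D(0,\ell(\gamma(s)))+k_\D(\ell(\gamma(s)),b)\leq s+(t-s).$$
Equality holds throughout, and this forces $\ell(\gamma(s))=a$. Since $k_\Omega(\gamma(s),\gamma(t))=k_\D(a,b)$, there is a complex geodesic $\v(\zeta)=\sum_{j\geq0}c_j\zeta^j$ with $\v(a)=\gamma(s)$ and $\v(b)=\gamma(t)$. The self-map $\ell\circ\v$ of $\D$ has two fixed points, so it is the identity. Therefore the boundary values of $\v$ satisfy, for almost all $\theta$,
$$u(\theta)\coloneqq e^{-i\theta}\v(e^{i\theta})\in E\coloneqq\{z\in\ov\Omega:\ell(z)=1\}.$$

The set $E$ is convex and contained in $\de\Omega$. Let $W$ be the real vector space parallel to its real affine hull. Then $W\cap iW=\{0\}$, since otherwise the relative interior of $E$ would contain a nontrivial analytic disc. For $j\geq2$ the vectors
$$\frac1\pi\int_0^{2\pi}u(\theta)\cos j\theta\,d\theta=c_{j+1},\qquad\frac1\pi\int_0^{2\pi}u(\theta)\sin j\theta\,d\theta=ic_{j+1}$$
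both belong to $W$, and thus $c_{j+1}=0$. Hence $\v(\zeta)=c_0+c_1\zeta+c_2\zeta^2$. The Cauchy estimates give $\mu(c_j)\leq1$, and we conclude that
$$\mu(\v(b)-\v(a))\leq(b-a)+(b^2-a^2)\leq3(b-a).\qedhere$$
\end{proof}

It remains to find a non-visible domain to which Proposition \ref{lipschitz} applies. As in the examples of \cite[Section 5]{BNT}, visibility will fail because the boundary is very flat along a complex tangential segment. The point is to obtain this while keeping the domain balanced and free of analytic discs.

\begin{theorem}\label{example}
For every $q\geq2$ there exists a bounded balanced convex domain $\Omega\subset\C^q$ such that
\begin{enumerate}
\item $\de\Omega$ contains no nontrivial analytic disc,
\item every $\gamma\in\mathcal G_0$ satisfies (\ref{lip}), so that $\mathcal G_0$ is uniformly equicontinuous on $[0,+\infty]$,
\item $\Omega$ is not visible.
\end{enumerate}
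\end{theorem}
\begin{proof}
Write $z=(z_1,z_2,z')\in\C\times\C\times\C^{q-2}$, and set
$$\Gamma\coloneqq\{\zeta\,(1,x,0):\zeta\in\C,\ x\in[-1,1]\}.$$
Let $\mathcal L$ be the bounded open set of the linear functionals
$$\lambda(z)=az_1+bz_2+\langle z',c\rangle,\qquad|a+b|<1,\quad|a-b|<1,\quad\|c\|<1.$$
Every $\lambda\in\mathcal L$ has $|b|<1$ and satisfies $|\lambda(1,x,0)|<1$ for $x\in[-1,1]$.

We claim that
\begin{equation}\label{separate}
\text{for all }u\notin\Gamma\text{ there exists }\lambda\in\mathcal L\text{ with }|\lambda(u)|>|u_1|.
\end{equation}
This is clear if $u_1=0$, so we may assume that $u_1=1$. If $u'\neq0$, take $b=0$, $c=u'/(2\|u'\|)$ and $a<1$ close to $1$. If $u'=0$, then $u_2\notin[-1,1]$, and there is an open disc $\{|\zeta-\zeta_0|<\rho\}$ which contains $[-1,1]$ and whose closure does not contain $u_2$. In this case take $\lambda(z)=(z_2-\zeta_0z_1)/\rho$.

Let $(\lambda_j)_{j\geq1}$ be a dense sequence in $\mathcal L$. Choose $\eta_j>0$ such that $|\lambda_j(1,\xi,0)|\leq1$ for all $\xi\in\C$ with $\dist(\xi,[-1,1])\leq\eta_j$. Set $\e_j\coloneqq C\,2^{-j}e^{-1/\eta_j^2}$, where $C>0$ is chosen so that $\sum_j\e_j=1$, and define
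$$\mu(z)\coloneqq\sum_{j\geq1}\e_j\max\{|z_1|,|\lambda_j(z)|\}.$$
The series converges since $\mathcal L$ is bounded, and $\mu$ is a complex norm since $(\lambda_j)$ is dense in $\mathcal L$. Let $\Omega\coloneqq\{\mu<1\}$.

We prove Property (1). If it fails, then by Lemma \ref{face} there exist $u\in\de\Omega$ and $v\neq0$ such that $\mu(u+\zeta v)\leq1$ for all small $\zeta$. By the maximum principle,
\begin{equation}\label{flat}
\mu(u+\zeta v)=1\quad\text{for all small }\zeta.
\end{equation}
In particular $u$ and $v$ are linearly independent. The points $u+\zeta v$ cannot all lie in $\Gamma$. Otherwise on this disc we would have $z'=0$, and the holomorphic function $z_2/z_1$ would be real, hence constant, so that $u$ and $v$ would be dependent. Moving $u$ inside the disc, we may thus assume that $u\notin\Gamma$.

By (\ref{separate}) and by density, there is $j$ such that $|\lambda_j(u)|>|u_1|$ and $\lambda_j(v)\neq0$. For small $\zeta$, the $j$-th term of the series defining $\mu(u+\zeta v)$ equals $\e_j|\lambda_j(u)+\zeta\lambda_j(v)|$. Its mean over a small circle centered at $0$ is strictly larger than its value at $0$. All the other terms are convex in $\zeta$, so their means are not smaller than their values at $0$. This contradicts (\ref{flat}).

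Property (2) follows from Property (1) and Proposition \ref{lipschitz}.

We finally prove Property (3). We have $\mu(1,x,0)=1$ for $x\in[-1,1]$. If $\dist(\xi,[-1,1])<d\leq1$, then $|\lambda_j(1,\xi,0)|\leq1+d$ for all $j$, and $|\lambda_j(1,\xi,0)|\leq1$ whenever $\eta_j\geq d$. Hence
$$\mu(1,\xi,0)\leq1+d\sum_{j:\,\eta_j<d}\e_j<1+Ce^{-1/d^2}.$$
Set $s_d\coloneqq(1+Ce^{-1/d^2})^{-1}$. Then $\xi\mapsto s_d\,(1,\xi,0)$ maps the open $d$-neighborhood of $[-1,1]$ holomorphically into $\Omega$. Along the segment $[-1,1]$, the Kobayashi metric of this neighborhood is at most $1/d$ times the Euclidean one. Thus the points $z_d^\pm\coloneqq s_d\,(1,\pm1,0)$ satisfy
$$k_\Omega(z_d^-,z_d^+)\leq\frac2d,\qquad k_\Omega(0,z_d^\pm)=\artanh s_d\geq\frac12\log\frac1{1-s_d}\geq\frac1{2d^2}-\frac{\log C}2.$$
Every geodesic segment joining $z_d^-$ to $z_d^+$ therefore stays at Kobayashi distance at least
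$$\frac1{2d^2}-\frac2d-\frac{\log C}2$$
from the origin. As $d\to0$ this quantity tends to $+\infty$, while $z_d^\pm$ converge to the distinct boundary points $(1,\pm1,0)$. Hence $\Omega$ is not visible.
\end{proof}

\begin{remark}
Theorem \ref{example} disproves Conjecture \ref{conjB}, with $z_0=0$. Since the complex geodesics of this domain through the origin are linear discs, it also shows that in Theorem \ref{equi} one cannot replace $\F_0$ with the family of the complex geodesics sending $0$ to a given point.
\end{remark}

We end with two questions which our arguments do not answer.

\begin{question}
The domain of Theorem \ref{example} relies on a special base point. Is a bounded convex domain visible if $\mathcal G_{z_0}$ is uniformly equicontinuous on $[0,+\infty]$ for {\sl every} $z_0$?
\end{question}

\begin{question}
Can the radius $4R+4$ in (\ref{estimate}) be replaced with $R+c$, for some $c$ depending only on $\Omega$ and $o$, at the cost of a larger multiplicative constant?
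\end{question}

\end{document}
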